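\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\varepsilon}
\newcommand{\F}{\mathcal F}

\title{Sharp Constants for the Maximum Betti Numbers\\ of \v{C}ech Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edelsbrunner and Pach determined the order of magnitude of the largest $p$-th Betti number of a \v{C}ech complex of $N$ points in $\R^d$. We determine the leading constant in two infinite families of cases. In every even dimension $d=2k\ge4$, the maximum number of voids in a union of $N$ unit balls is $(2/k!+o(1))N^k$. This matches the Upper Bound Theorem and exceeds their lower bound by the factor $2k^k/k!$. For every $p\ge1$ and every sufficiently large odd $d=2m-1$, the maximum $p$-th Betti number is $(1+o(1))\binom{m}{p+1}(N/m)^{p+1}$, so here their construction is optimal. We also show that the latter formula fails for $d=2p+1\ge7$.
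\end{abstract}

\section{Introduction}

The \emph{\v{C}ech complex} of a finite set in $\R^d$ records which of the closed balls of a given radius around its points have a point in common. It is homotopy equivalent to the union of the balls. In particular, its $(d-1)$-st Betti number counts the \emph{voids}, the bounded components of the complement of the union. We scale the radius to $1$, fix a field of coefficients, and write $M_{p,d}(N)$ for the maximum $p$-th Betti number over all sets of $N$ points. Throughout, $m=\lceil d/2\rceil$, and $p$ and $d$ are fixed as $N$ grows.

Edelsbrunner and Pach~\cite{EP} proved that $M_{p,d}(N)=\Theta(N^{\min\{p+1,m\}})$. Their constructions distribute the points over $m$ circles and give
\begin{align}
 M_{d-1,d}(N)&\ge(1-o(1))\,(N/m)^m, \label{eq:EP1}\\
 M_{p,d}(N)&\ge(1-o(1))\tbinom{m}{p+1}(N/m)^{p+1}\quad\text{for }p<m. \label{eq:EP2}
\end{align}
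Their upper bounds count Delaunay simplices. This gives $2\binom{N-k-1}{k}$ for the voids in $\R^{2k}$, and $\binom{N}{p+1}$ in the range of \eqref{eq:EP2}. For voids, the ratio between the two bounds is exponential in the dimension. We close both gaps, the first by a new construction and the second, in high odd dimensions, by a new upper bound.

\begin{main}
{\rm (i)} For every $k\ge2$,
\[
 M_{2k-1,2k}(N)=\frac{2}{k!}\,N^k-O\bigl(N^{k-1/(k+1)}\bigr).
\]
{\rm (ii)} For every $p\ge1$ there is $m_0=2^{O(p)}$ such that, for all $m\ge m_0$,
\[
 M_{p,2m-1}(N)=(1+o(1))\binom{m}{p+1}\Bigl(\frac Nm\Bigr)^{p+1}.
\]
\end{main}

For upper bounds we may assume general position. Indeed, a small increase of the radius, followed by a much smaller perturbation of the points, does not change the \v{C}ech complex. A simplex spanned by the points is \emph{critical} if its circumcenter lies in its relative interior and its smallest circumscribed sphere encloses none of the points. We use three known results.
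\begin{itemize}
\item A convex $(2k+1)$-polytope with $N$ vertices has at most $2\binom{N-k-1}{k}$ facets~\cite{McM}.
\item As the radius grows, the homotopy type of the \v{C}ech complex changes only at the circumradii of critical simplices, by attaching one $p$-cell for each critical $p$-simplex~\cite{BE}.
\item For $0<\ee<1$, the map on $p$-th homology from the \v{C}ech complex at radius $1-\ee$ to that at radius $1$ has rank at most $c(\ee,d)N$~\cite{EKK}.
\end{itemize}
The first gives the upper bound in (i). Every void contains a local maximum of the distance to the point set, which is a Voronoi vertex. The Voronoi vertices correspond to distinct facets of the polytope obtained by lifting the points to a paraboloid in $\R^{2k+1}$.

To match this bound, almost all $k$-tuples of points must contribute voids. We therefore use an unbounded number of groups of points, and arrange that \emph{every} $k$ of the groups create two full grids of voids. Closing holes with a few extra balls is an idea from~\cite{EP}. The rapidly decreasing scales resemble the lexicographic liftings that give neighborly Delaunay triangulations~\cite{GP}, and the alternation in the inductive step is in the spirit of deformed products with large shadows~\cite{AZ}. The additional difficulty is that almost every Voronoi vertex must lie in a void of its own, for one common radius.

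The proof of (ii) uses the hypergraph version of the optimization method of Motzkin and Straus~\cite{MS}. Its geometric part is related to Erd\H os's treatment of unit distances~\cite{Erd60}, and to recent work on the number of regular simplices~\cite{CDL,CL}. In our setting the simplices are only known to have almost the same circumradius, and their regularity has to be deduced.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:even} proves (i), and Section~\ref{sec:odd} proves (ii) together with a nearly sharp version for even $d$. Section~\ref{sec:middle} shows that (ii) is false for $m=p+1\ge4$. Section~\ref{sec:disc} lists the cases we do not settle.

\section{Even Dimensions}\label{sec:even}

The lower bound in (i) follows from the next statement.

\begin{theorem}[Voids in $\R^{2k}$]\label{thm:even}
For $2\le k\le r$ and even $n\ge2$, there is a union of at most $rn+2\binom rk$ unit balls in $\R^{2k}$ with at least $2\binom rk(n-1)^k$ voids.
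\end{theorem}

There are $r$ groups of $n$ balls, and two extra balls for every $k$ groups. We first work in a limit in which the former are half-spaces and the latter are parabolic cylinders. Section~\ref{sec:models} defines these limits, Section~\ref{sec:ind} constructs them by induction on $k$, and Section~\ref{sec:balls} turns them into unit balls.

\subsection{Traps and Models}\label{sec:models}

A \emph{trap} for a finite family of continuous functions is a compact set $K$ with a point $w\in K$ such that all functions are positive at $w$, and at every point of $\partial K$ at least one is negative. Traps are \emph{separate} if their interiors are pairwise disjoint. Separate traps contain distinct bounded components of the set on which all functions are positive. By compactness, a trap survives small uniform perturbations of the functions on $K$. It also survives the addition of functions that are positive at $w$.

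Fix disjoint sets of labels $P_1,\dots,P_r$, each of size $n$, and write the coordinates of $\R^{2k}$ as $b_1,t_1,\dots,b_k,t_k$. We consider two kinds of functions:
\begin{itemize}
\item for each $\alpha\in P_j$, an affine function $\varphi_\alpha$, called a \emph{wall} of \emph{level} $j$;
\item for each $k$-subset $\sigma\subseteq\{1,\dots,r\}$, a function $G_\sigma$ equal to $t_k^2$ plus an affine function, called a \emph{lid} of \emph{level} $\min\sigma$.
\end{itemize}
Write a wall or lid as $g=g^*+\kappa t_k+g(0)$, where $g^*$ has neither a constant term nor a term linear in $t_k$. If $g$ has level $j$, set
\[
 g^\ee=g^*+\ee^j\kappa t_k+\ee^{2j}g(0).
\]
Let $D_\ell$ be the linear map that multiplies $t_k$ by $\ee^\ell$ and all other coordinates by $\ee^{2\ell}$. At this scale, $g^\ee$ becomes
\begin{equation}\label{eq:zoom}
 g^{[\ell]}:=\ee^{-2\ell}\,g^\ee\circ D_\ell=g^*+\ee^{j-\ell}\kappa t_k+\ee^{2(j-\ell)}g(0).
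\end{equation}
Suppose $g(0)>0$. As $\ee\to0$, the function $g^{[\ell]}$ tends to $+\infty$, to $g$, or to $g^*$, according as $j<\ell$, $j=\ell$, or $j>\ell$. The convergence is uniform on bounded sets. Accordingly, let $\F_\ell$ consist of all $g$ of level $\ell$, and of $g^*$ for all $g$ of level larger than $\ell$.

\begin{definition}[Model]
The walls and lids form a \emph{model of order $k$} if
\begin{enumerate}
\item[(a)] all of them are positive at the origin;
\item[(b)] each $\F_\ell$ has $\binom{r-\ell}{k-1}(n-1)^k$ separate traps, all contained in $\{t_k>0\}$;
\item[(c)] for each $j$, the numbers $h_\alpha=(\partial\varphi_\alpha/\partial t_k)/\varphi_\alpha(0)$, $\alpha\in P_j$, are distinct;
\item[(d)] the coefficient of $b_1$ in every lid is $-1$, and if $k\ge2$, the coefficients of $b_1,t_1,b_2$ in every wall form a positive multiple of $(1,-2\omega,\omega^2)$, with $\omega$ depending on the wall.
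\end{enumerate}
\end{definition}

Condition (c) drives the induction, and (d) will allow us to make all radii equal.

\begin{lemma}[Merging the Levels]\label{lem:merge}
For a model of order $k$ and small $\ee>0$, the images under $D_\ell$ of the traps in {\rm (b)}, for $1\le\ell\le r$, are $\binom rk(n-1)^k$ separate traps for the family of all $g^\ee$.
\end{lemma}
\begin{proof}
They are traps by \eqref{eq:zoom}. On those that come from $\F_\ell$, the coordinate $t_k$ lies between two positive constant multiples of $\ee^\ell$, so traps from different levels are disjoint. Finally, $\sum_\ell\binom{r-\ell}{k-1}=\binom rk$.
\end{proof}

\subsection{Inductive Construction}\label{sec:ind}

\begin{lemma}[Existence of Models]\label{lem:models}
For every $1\le k\le r$ there is a model of order $k$.
\end{lemma}

The proof occupies the rest of this subsection.

\subsubsection{Base Case}

For $k=1$, write $(b,t)$ for the coordinates. At every level, take the walls and the lid
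\[
 b-2\omega t+\omega^2\quad(\omega=1,\dots,n),\qquad t^2-b-\frac{2t-1}{8n}.
\]
Conditions (a), (c), (d) are immediate. With $v=t^2-b$, the walls are $(t-\omega)^2-v$. For $1\le i\le n-1$, let $K_i=\{i\le t\le i+1,\ 0\le v\le1\}$. The lid is negative on the side $v=0$, and at every other boundary point some wall is negative. At a point with $t=i+\frac12$ and $\frac{i}{4n}<v<\frac14$, the walls and the lid are positive, and so are their starred versions, $b$ and $v$. This proves (b).

\subsubsection{Inductive Step (The New Functions)}

Suppose we have a model of order $k-1$. Denote its variable by $x\in\R^{2k-2}$ and its last coordinate by $u=t_{k-1}$. The new coordinates are $b=b_k$ and $t=t_k$, and we abbreviate $s=t-1$. The construction has two parameters: we first choose $\eta>0$ small, and then $\ee>0$ small.

Fix $j$. By (c), there is a number $\bar h_j$ with exactly $n/2$ of the $h_\alpha$, $\alpha\in P_j$, on either side. List $P_j$ so that the signs of $h_\alpha-\bar h_j$ alternate. In this order, tile $[0,\eta]$ with intervals $[\xi_\alpha,\xi'_\alpha]$ of lengths
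\[
 \lambda_\alpha=\frac{|h_\alpha-\bar h_j|}{2L_j}.
\]
The total length determines $L_j$, and $1/L_j=O(\eta)$. Set $\mu_j=L_j\ee^{-j}$. For $\alpha\in P_j$ and for each $(k-1)$-set $\sigma$, define linear forms in $(x,b)$ by
\[
 f_\alpha(x,1)=\frac{\varphi^\ee_\alpha(x)}{\varphi^\ee_\alpha(0)},\qquad
 \bar f_j(x,b)=b+\bar h_j\ee^{-j}u,\qquad
 g_\sigma(x,1)=u^2-G^\ee_\sigma(x).
\]
Explicitly, $f_\alpha=b+h_\alpha\ee^{-j}u+\ee^{-2j}\varphi^*_\alpha(x)/\varphi_\alpha(0)$. The new walls and lids of level $j$ are
\begin{align*}
 \tilde\varphi_\alpha&=\mu_j^{-2}f_\alpha+1-2t-2s^2+2(s-\xi_\alpha)(s-\xi'_\alpha) &&(\alpha\in P_j),\\
 \tilde G_{\{j\}\cup\sigma}&=s^2-\tfrac12\bigl(\mu_j^{-2}\bar f_j+1-2t\bigr)-g_\sigma &&(\min\sigma>j).
\end{align*}
The quadratic terms in $\tilde\varphi_\alpha$ cancel, so it is affine. The idea is that, on the intersection of two consecutive walls, $t$ is nearly an affine function of $u$. Its slope changes only in sign from one pair of walls to the next. A single lid, quadratic in $t$, therefore reproduces an old lid, quadratic in $u$, on all $n-1$ intersections at once.

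At the origin, the new lids have value $\frac12$ and the new walls have value $1+2(\xi_\alpha+\xi'_\alpha+\xi_\alpha\xi'_\alpha)$. This gives (a). The new numbers in (c) satisfy
\[
 -\frac{2}{\tilde h_\alpha}=\frac{1+2(\xi_\alpha+\xi'_\alpha+\xi_\alpha\xi'_\alpha)}{1+\xi_\alpha+\xi'_\alpha}.
\]
The right-hand side is strictly increasing in both endpoints, which gives (c). Since $\bar f_j$ does not involve $b_1$, the lids inherit (d). For $k=2$, the form $f_\alpha$ is a positive multiple of $b_1-2\omega\ee^jt_1+(\omega\ee^j)^2b_2$. For $k\ge3$, its coefficients of $b_1,t_1,b_2$ are those of $\varphi_\alpha$ times a positive number. So the walls satisfy (d) as well.

\subsubsection{Inductive Step (The New Traps)}

It remains to prove (b) for the new family $\tilde\F_j$. Substitute $\mu_j^2(x,b)$ for $(x,b)$, and put $Z=\bar f_j+1-2t-2s^2$. The family now consists of
\begin{align}
 &Z+2(s-\xi_\alpha)(s-\xi'_\alpha)+(f_\alpha-\bar f_j) &&(\alpha\in P_j), \label{eq:t1}\\
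 &-\tfrac12Z-\mu_j^2g_\sigma &&(\min\sigma>j), \label{eq:t2}\\
 &(\mu_j/\mu_i)^2f_\alpha &&(\alpha\in P_i,\ i>j), \label{eq:t3}\\
 &t^2-\tfrac12(\mu_j/\mu_i)^2\bar f_i-\mu_j^2g_\sigma &&(\min\sigma>i>j). \label{eq:t4}
\end{align}
Choose a margin $0<\zeta<1$ for all traps $(K,w)$ of the old families $\F_\ell$: every function of the family is at least $\zeta$ at $w$, and at each point of $\partial K$ one of them is at most $-\zeta$.

Take $\ell>j$, one of the traps $(K,w)$ of $\F_\ell$, and consecutive labels $\alpha,\alpha'\in P_j$. Write their intervals as $[\xi-\lambda,\xi]$ and $[\xi,\xi+\lambda']$, and set
\[
 c=1+2\xi+2\xi^2,\qquad \theta=\mu_j\ee^\ell=L_j\ee^{\ell-j}.
\]
Introduce coordinates $(\hat x,y,y')$ by letting $x=cD_\ell\hat x$, and letting $\theta^2y$ and $\theta^2y'$ be the functions \eqref{eq:t1} for $\alpha$ and $\alpha'$. These are affine coordinates, because the two functions have $b$-coefficient $1$ and different $t$-coefficients. We claim that for large $R$, independent of $\ee$,
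\begin{equation}\label{eq:box}
 K\times[-1,R]^2,\quad\text{with the point }(w,\zeta/2,\zeta/2),
\end{equation}
is a trap. In the following estimates, $\eta$ and $R$ are fixed, $\ee\to0$, and all limits are uniform on \eqref{eq:box}. Note that $\theta\to0$.

Let $\hat u$ be the last coordinate of $\hat x$. For every $\gamma\in P_j$,
\begin{equation}\label{eq:diff}
 f_\gamma-\bar f_j=\pm2\lambda_\gamma\theta c\hat u+\theta^2e_\gamma,\qquad
 e_\gamma=\frac{c\,\varphi^*_\gamma(\hat x)}{L_j^2\,\varphi_\gamma(0)},
\end{equation}
with the sign of $h_\gamma-\bar h_j$. The function $e_\gamma$ does not depend on $\ee$ and is $O(\eta^2)$ on $K$. The signs for $\alpha$ and $\alpha'$ are opposite. Hence, with $v=s-\xi$ and the same sign in both lines,
\begin{align*}
 \theta^2y&=Z+2v^2+2\lambda\,(v\pm\theta c\hat u)+\theta^2e_\alpha,\\
 \theta^2y'&=Z+2v^2-2\lambda'(v\pm\theta c\hat u)+\theta^2e_{\alpha'}.
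\end{align*}
Subtracting gives $v/\theta\to\mp c\hat u$. Averaging with the weights $\nu=\lambda'/(\lambda+\lambda')$ and $\nu'=1-\nu$ then gives
\begin{equation}\label{eq:Z}
 -\frac{Z}{2\theta^2}=c^2\hat u^2-\tfrac12(\nu y+\nu'y')+\tfrac12(\nu e_\alpha+\nu'e_{\alpha'})+o(1).
\end{equation}
In particular, $Z\to0$ and $t\to1+\xi$. Since $\bar f_j-b\to0$, the definition of $Z$ shows that $b\to c$.

Put $\check x=(c/b)\hat x=\hat x+o(1)$, with last coordinate $\check u$, so that $x/b=D_\ell\check x$. By homogeneity, each function \eqref{eq:t3} has the sign of the corresponding $\varphi^{[\ell]}(\check x)$, and
\begin{equation}\label{eq:g}
 \mu_j^2g_\sigma=\theta^2b\,\bigl(\check u^2-G_\sigma^{[\ell]}(\check x)\bigr).
\end{equation}
By \eqref{eq:Z} and \eqref{eq:g}, the function \eqref{eq:t2} divided by $\theta^2$ equals
\begin{equation}\label{eq:lid}
 b\,G_\sigma^{[\ell]}(\check x)-\tfrac12(\nu y+\nu'y')+E(\hat x)+o(1),
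\end{equation}
where $E=(c^2-c)\hat u^2+\frac12(\nu e_\alpha+\nu'e_{\alpha'})$. We have $E=O(\eta)$ on $K$, with a constant that depends only on the old model and its traps. We choose $\eta$ so small that $|E|\le\zeta/4$ in all of the finitely many cases.

\emph{The marked point.} The functions \eqref{eq:t1} for $\alpha$ and $\alpha'$ are positive there by definition. By \eqref{eq:diff}, those for the other $\gamma\in P_j$ tend to $2(\xi-\xi_\gamma)(\xi-\xi'_\gamma)>0$. By \eqref{eq:zoom}, every old wall or lid $g$ satisfies $g^{[\ell]}(\check x)\ge\zeta-o(1)$. Thus \eqref{eq:t3} is positive, and \eqref{eq:lid} is at least $\zeta/2-o(1)$ because $c\ge1$. For \eqref{eq:t4}, we have
\[
 (\mu_j/\mu_i)^2\bar f_i=O\bigl(\ee^{2i-2j}+\ee^{i+\ell-2j}\bigr)=o(1),
\]
and \eqref{eq:g} gives $\mu_j^2g_\sigma\le\theta^2b\check u^2=o(1)$. So \eqref{eq:t4} is at least $1-o(1)$.

\emph{The boundary.} If $y<0$ or $y'<0$, a wall is negative, so assume $y,y'\ge0$. If $\hat x\in\partial K$, some old function $g$ of level at least $\ell$ has $g^{[\ell]}(\check x)\le-\zeta+o(1)$. As $\ell>j$, there is a corresponding function \eqref{eq:t3} or \eqref{eq:t2}, and it is negative. If $y=R$ or $y'=R$, take any old lid of level $\ell$; one exists since $\binom{r-\ell}{k-2}>0$. It is bounded near $K$, so \eqref{eq:lid} is negative once $R$ is large. This proves the claim.

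The traps \eqref{eq:box} lie in $\{t>0\}$, and those for different $\xi$ are disjoint, because $t\to1+\xi$. Those for the same $\xi$ are separate by Lemma~\ref{lem:merge}, applied to their $x$-coordinates. Their number is
\[
 (n-1)\sum_{\ell>j}\binom{r-\ell}{k-2}(n-1)^{k-1}=\binom{r-j}{k-1}(n-1)^k.
\]
This proves (b), and with it Lemma~\ref{lem:models}. \qed

\subsection{From Models to Unit Balls}\label{sec:balls}

We now prove Theorem~\ref{thm:even}. Take a model of order $k\ge2$ and fix $\ee$ as in Lemma~\ref{lem:merge}. From here on, walls and lids mean the functions $g^\ee$, which still satisfy (d). Rename the coordinates $x_1,\dots,x_d$, with $d=2k$. After multiplying the walls by positive constants, walls and lids have the forms
\[
 x_1+c_0+\sum_{i\ge2}c_ix_i\qquad\text{and}\qquad x_d^2-x_1+c_0+\sum_{i\ge2}c_ix_i,
\]
and every wall has $(c_2,c_3)=(-2\omega,\omega^2)$ for some $\omega$.

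For small $\delta>0$, put $\tau=\delta^{5/2}$ and define a homeomorphism $x\mapsto X$ of $\R^d$ by
\[
 X_1=\tau^2\Bigl(\frac{x_d^2}4-\frac{x_1}2\Bigr),\quad
 X_2=\frac{\tau^2x_2}{\delta},\quad
 X_i=\frac{\tau^2x_i}{\delta^2}\ \ (3\le i<d),\quad
 X_d=\frac{\tau x_d}{\sqrt2}.
\]
As $\delta\to0$, we have $\|X\|^2/\tau^2\to x_d^2/2$ uniformly on bounded sets. Therefore, for any $a\in\R^d$,
\begin{equation}\label{eq:ball}
\begin{split}
 \frac{\|X-a\|^2-1}{\tau^2}={}&\frac{x_d^2}2+a_1\Bigl(x_1-\frac{x_d^2}2\Bigr)-\frac{2a_2}{\delta}x_2-\sum_{3\le i<d}\frac{2a_i}{\delta^2}x_i\\
 &-\frac{\sqrt2a_d}{\tau}x_d+\frac{\|a\|^2-1}{\tau^2}+o(1).
\end{split}
\end{equation}
To each wall or lid we assign a center $a$ with
\[
 a_2=-\frac{\delta c_2}2,\qquad a_i=-\frac{\delta^2c_i}2\ \ (4\le i<d),\qquad a_d=-\frac{\tau c_d}{\sqrt2},\qquad \|a\|^2=1+\tau^2c_0.
\]
For a lid, set $a_3=-\delta^2c_3/2$ and solve the last equation for $a_1=-1+o(1)$. For a wall, impose $a_1=1+a_3$. The last equation then reads $2a_3+2a_3^2=-\delta^2\omega^2+O(\delta^4)$. It has a root $a_3=-\delta^2\omega^2/2+O(\delta^4)$, for which $-2a_3/\delta^2\to\omega^2=c_3$.

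In both cases, \eqref{eq:ball} converges to the given function. For small $\delta$, the traps survive, so the unit balls with these centers have $\binom rk(n-1)^k$ voids in a small neighborhood of the origin.

To double this number, observe that all wall centers lie in the hyperplane $X_1-X_3=1$. Add the mirror images of the lid balls in this hyperplane. The lid centers are close to $-e_1$, where $e_1,\dots,e_d$ is the standard basis, so their images are close to $e_1-2e_3$. This point has distance $\sqrt5$ from the origin, so the new balls miss the voids we found. The union is now symmetric, and hence has equally many voids near $e_1-e_3$, the image of the origin. \qed

\subsection{Counting the Voids}

Given a large $N$, let $r=\lfloor N^{1/(k+1)}\rfloor$, and let $n$ be the largest even integer with $rn+2\binom rk\le N$. Place any unused balls far away. Then $r(n-1)=N-O(r^k)=(1-O(1/r))N$, so
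\[
 2\binom rk(n-1)^k=\bigl(1-O(1/r)\bigr)\frac{2N^k}{k!}.
\]
This completes the proof of part (i) of the Main Theorem.

\section{Odd Dimensions}\label{sec:odd}

In this section, $q=p+1\ge2$ is the number of vertices of a $p$-simplex, and
\[
 Q=\binom q2,\qquad C=\binom{2q-1}{q},\qquad m_0=4Q^5C^3,\qquad \pi_r=\prod_{j=1}^{q-1}\Bigl(1-\frac jr\Bigr).
\]
The lower bound \eqref{eq:EP2} reads $M_{p,d}(N)\ge(\pi_m-o(1))N^q/q!$. Thus the following theorem implies part (ii) of the Main Theorem.

\begin{theorem}[Upper Bound in High Dimensions]\label{thm:odd}
If $m=\lceil d/2\rceil\ge m_0$, then
\[
 \limsup_{N\to\infty}\frac{q!\,M_{p,d}(N)}{N^q}\le
 \begin{cases}\pi_m&\text{for odd }d,\\ \pi_m+m_0/(4m^3)&\text{for even }d.\end{cases}
\]
\end{theorem}

We first reduce the problem to finite configurations of points with directions. We then show that an optimal configuration splits into mutually orthogonal classes, and finish by counting dimensions.

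\subsection{Limit Patterns}

For a $q$-uniform hypergraph $F$, let $\Lambda(F)$ be the maximum, over all probability distributions on its vertices, of the probability that $q$ independent samples form an edge.

\begin{definition}[Pattern]
A \emph{pattern} is a finite $q$-uniform hypergraph with a point $a_i\in\R^d$ and a unit vector $u_i$ for each vertex $i$, such that every edge $\sigma$ satisfies:
\begin{enumerate}
\item[(P1)] the smallest ball enclosing the $a_i$, $i\in\sigma$, has radius $1$, and its center $z_\sigma$ satisfies $\|a_i-z_\sigma\|=1$ and $u_i\perp a_i-z_\sigma$ for all $i\in\sigma$;
\item[(P2)] if these $q$ points form a regular simplex and all $u_i$, $i\in\sigma$, are normal to its affine hull, then these vectors are pairwise orthogonal.
\end{enumerate}
Different vertices may have the same point.
\end{definition}

\begin{lemma}[Reduction to Patterns]\label{lem:reduction}
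The upper limit in Theorem~\ref{thm:odd} is at most the supremum $\Lambda^*$ of $\Lambda(F)$ over all patterns in $\R^d$.
\end{lemma}
\begin{proof}
Suppose not, and take a sequence of point sets in general position that shows this. Let $\ee\to0$ so slowly that $c(\ee,d)N=o(N^q)$. Let $H$ be the hypergraph of the critical $p$-simplices with circumradius in $(1-\ee,1]$. By the results quoted in the introduction, the $p$-th Betti number is at most $|H|+o(N^q)$. So the edge density of $H$ exceeds $\Lambda^*$ by a positive constant.

Average over the subsets of a large fixed size $h$. This gives a hypergraph $F$ on $h$ vertices, with $\Lambda(F)\ge q!|F|/h^q>\Lambda^*$, that has $\Omega(N^h)$ copies in $H$ along a subsequence. By a theorem of Erd\H os~\cite{Erd64}, an $h$-partite $h$-uniform hypergraph of positive density contains complete $h$-partite hypergraphs whose part sizes tend to infinity. Apply it to the labeled copies of $F$ that respect a random partition into $h$ parts. We get disjoint point sets $A_i$, with $|A_i|\to\infty$, such that for every edge $\sigma$ of $F$ all transversals of the $A_i$, $i\in\sigma$, belong to $H$.

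Replace $F$ by a connected component with the same value of $\Lambda$. After a translation, the $A_i$ then lie in a bounded region. By the pigeonhole principle and Ramsey's theorem, we may shrink them and pass to a subsequence such that still $|A_i|\to\infty$, the set $A_i$ converges to a point $a_i$, and the directions of all its chords converge to $\pm u_i$ for a unit vector $u_i$. We show that this makes $F$ a pattern, which is a contradiction.

The smallest circumscribed sphere of a critical simplex bounds its smallest enclosing ball, and this ball depends continuously on the vertices. This proves (P1) except for the orthogonality. For the latter, take two transversals that differ only in $A_i$. Their circumspheres are empty, so the bisector of the two points of $A_i$ passes between the two circumcenters. Both centers tend to $z_\sigma$, and therefore $u_i\perp a_i-z_\sigma$.

For (P2), note that the circumcenter is a smooth function of the vertices near a regular simplex. Moving one vertex with a velocity $u$ normal to the affine hull keeps the edge lengths constant to first order. The same then holds for the barycentric coordinates of the circumcenter, so it moves with velocity $u/q$. Let $i,j\in\sigma$, and assume that $A_j$ has the larger diameter along a subsequence. Take a closest pair $a,a'$ in $A_i$ and a farthest pair $b,b'$ in $A_j$. Since $|A_i|\to\infty$, we have $\|a'-a\|=o(\|b'-b\|)$. Let $z$ and $z'$ be the circumcenters of two transversals that use $a,b$ and $a',b'$, and agree otherwise. Then
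\[
 z'-z=(b'-b)/q+o(\|b'-b\|).
\]
Emptiness of the two spheres gives $\langle z'-z,a'-a\rangle\ge0$. The same holds with $b$ and $b'$ exchanged, so in the limit $\langle u_i,u_j\rangle=0$.
\end{proof}

\subsection{Good Pairs}

Let $L=\sqrt{2q/(q-1)}$, the edge length of the regular simplex with $q$ vertices and circumradius $1$. A pair of vertices $i,j$ of a pattern is \emph{good} if $\|a_i-a_j\|=L$ and the vectors $u_i$, $u_j$, $a_i-a_j$ are pairwise orthogonal. All other pairs, including those with $i=j$, are \emph{bad}.

\begin{lemma}[Rigidity]\label{lem:rigid}
In a pattern, the following hold.
\begin{enumerate}
\item[\rm(1)] If all $q$-subsets of a set of $2q-1$ vertices are edges, then any two distinct vertices of this set form a good pair.
\item[\rm(2)] No edge contains exactly one bad pair of distinct vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $d_{ij}=\|a_i-a_j\|^2$. We use the standard formula for the squared radius of the smallest enclosing ball as a maximum variance:
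\begin{equation}\label{eq:radius}
 \max\Bigl\{\sum_{i<j}\lambda_i\lambda_jd_{ij}\ :\ \lambda_i\ge0,\ \sum_i\lambda_i=1\Bigr\}.
\end{equation}

(1) Suppose first that $q-1$ of the points already have a smallest enclosing ball of radius $1$, with center $z$. Adding any further point gives an edge with the same ball, so all $2q-1$ points lie on its boundary. By uniqueness, it is the smallest enclosing ball of every $q$ of them, so $z$ lies in the convex hull of every $q$ of them. But a generic hyperplane through $z$ has $q$ of the points strictly on one side. This contradiction shows that, for each edge in our set, every maximizer in \eqref{eq:radius} has only positive weights.

Fix $i\ne j$, and let $T$ be a set of $q-1$ other vertices with $d_{il}\ge d_{jl}$ for all $l\in T$. Transfer a maximizer for $T\cup\{j\}$ to $T\cup\{i\}$. Both maxima equal $1$ and the weights are positive, so $d_{il}=d_{jl}$ for all $l\in T$. The same holds with $i$ and $j$ exchanged. Among the $2q-3$ other vertices there is a set $T$ of one of these two kinds. Replacing one of its elements by any remaining vertex $l$ gives another such set, so $d_{il}=d_{jl}$ for all $l\ne i,j$. Hence all distances are equal, and they equal $L$.

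Now (P1) says that $u_i\perp\sum_{l\in T}(a_l-a_i)$ for every set $T$ of $q-1$ other vertices. Comparing sets that differ in one element shows that the numbers $\langle u_i,a_l-a_i\rangle$, $l\neq i$, are equal, and hence zero. Finally, apply (P2).

(2) Suppose all pairs in an edge other than $i,j$ are good. The sum in \eqref{eq:radius} is the sum for the regular simplex plus $(d_{ij}-L^2)\lambda_i\lambda_j$. The former has maximum $1$, attained only at equal weights, so $d_{ij}=L^2$. By (P1), $u_i$ is orthogonal to the sum of all $a_l-a_i$. It is orthogonal to each term with $l\ne j$, and thus also to $a_j-a_i$. The same applies to $u_j$, and (P2) shows that $i,j$ is good.
\end{proof}

\subsection{Orthogonal Classes}

Fix a pattern $F$ with $\Lambda(F)\ge\pi_m$. Add as an edge every $q$-set in which all pairs of distinct vertices are good. The result is still a pattern. Take an optimal distribution for it, and delete the vertices of probability zero. Write $\Lambda$ for the optimal value, so $\Lambda\ge\pi_m\ge1-Q/m$. Put $\gamma=CQ/m$, and note that $m\ge m_0$ implies $Q\gamma<1/5$. Let $\Lambda_{ij}$ be the probability that the samples form an edge, given that the first two are $i$ and $j$.

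\begin{lemma}[Classes]\label{lem:classes}
Being a bad pair is an equivalence relation. Each class has probability at most $\gamma$, and $\Lambda_{ij}\le Q\gamma$ for all bad pairs.
\end{lemma}
\begin{proof}
By the first-order condition at the optimum, the probability of an edge remains $\Lambda$ if we prescribe one of the samples. Fix $i$ and draw $2q-2$ further vertices. With probability at least $1-C(1-\Lambda)\ge1-\gamma$, every $q$ of these $2q-1$ vertices form an edge. By Lemma~\ref{lem:rigid}(1), the bad partners of $i$ thus have total probability at most $\gamma$.

Given the first two samples $i$ and $j$, all other pairs of samples are therefore good with probability at least $1-Q\gamma$. In this event, the samples form an edge if and only if $i,j$ is good, by Lemma~\ref{lem:rigid}(2) and the edges we added. So $\Lambda_{ij}\le Q\gamma$ for bad pairs, and $\Lambda_{ij}\ge1-Q\gamma$ for good pairs.

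The second-order condition says that $\sum_{i,j}\Lambda_{ij}v_iv_j\le0$ whenever $\sum_iv_i=0$. Apply it to the vector with entries $1,-2,1$ at distinct vertices $i,j,l$. As the diagonal entries vanish, we get $\Lambda_{il}\le2\Lambda_{ij}+2\Lambda_{jl}$. If $i,j$ and $j,l$ are bad, then $\Lambda_{il}\le4Q\gamma<1-Q\gamma$, so $i,l$ is bad.
\end{proof}

Let $r$ be the number of classes; then $r\ge1/\gamma\ge q$. For a class $c$, let $W_c$ be the linear span of the $u_i$ and $a_i-a_j$ with $i,j\in c$. Pairs from different classes are good. It follows that the difference of any two points of vertices outside $c$ is orthogonal to $W_c$, and that the $W_c$ are pairwise orthogonal.

Consequently, the points of all vertices outside $c$ have the same orthogonal projection $o_c$ onto the flat $a_i+W_c$, $i\in c$. The points of $c$ have a common distance $\rho_c$ from $o_c$, and $u_i\perp a_i-o_c$ for $i\in c$. Set $w_c=L^2/2-\rho_c^2$. The \emph{cost} of $c$ is $\dim W_c+1$ if $w_c>0$, and $\dim W_c$ otherwise.

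\begin{lemma}[Costs]\label{lem:cost}
Every class has cost at least $2$, and the total cost is at most $d+1$. Every edge either meets $q$ different classes or has two vertices in one class of cost at least $3$.
\end{lemma}
\begin{proof}
If $\dim W_c=1$, then $a_i-o_c$ is both parallel and orthogonal to $u_i$. So $\rho_c=0$ and the cost is $2$. This proves the first statement.

The differences $o_c-o_{c'}$ are orthogonal to all the spaces $W$, and Pythagoras' theorem gives $\|o_c-o_{c'}\|^2=w_c+w_{c'}$ for $c\ne c'$. Hence, whenever $\sum_cv_c=0$,
\[
 \Bigl\|\sum_cv_co_c\Bigr\|^2=-\sum_{c<c'}v_cv_{c'}(w_c+w_{c'})=\sum_cw_cv_c^2.
\]
So the points $o_c$ with $w_c>0$ are affinely independent. Their affine hull is orthogonal to all $W_c$, which gives the bound on the total cost.

Suppose an edge $\sigma$ contains vertices $i,j$ of a class $c$ of cost $2$, with $a_i\ne a_j$. Then $\rho_c>0$, so $\dim W_c=2$ and $w_c\le0$. By (P1), the projection of $z_\sigma$ onto the plane of $c$ lies on the lines $o_ca_i$ and $o_ca_j$, and is equidistant from $a_i$ and $a_j$. It therefore equals $o_c$. But then $1=\|a_i-z_\sigma\|^2\ge\rho_c^2\ge L^2/2>1$, which is absurd.

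Thus, if no class of cost at least $3$ contains two vertices of $\sigma$, the points of $\sigma$ form a regular simplex of edge length $L$ with one vertex for each class met. Its circumradius is $1$ only if it has $q$ vertices.
\end{proof}

\subsection{Counting the Cycles}

By Lemma~\ref{lem:cost}, we have $r\le m$, and at most $d+1-2r$ classes have cost $3$ or more. By Maclaurin's inequality, $q$ samples lie in different classes with probability at most $\pi_r$. By Lemma~\ref{lem:classes}, they form an edge with two vertices in a given class with probability at most $Q\cdot\gamma^2\cdot Q\gamma=m_0/(4m^3)$. Moreover,
\[
 \pi_m-\pi_r\ge\Bigl(\frac1r-\frac1m\Bigr)\prod_{j=2}^{q-1}\Bigl(1-\frac jm\Bigr)\ge\frac{m-r}{2m^2}.
\]
Using $m\ge m_0$, we conclude that
\[
 \Lambda\le\pi_m-\frac{m-r}{2m^2}+(d+1-2r)\frac{m_0}{4m^3}\le\pi_m+(d+1-2m)\frac{m_0}{4m^3}.
\]
The factor $d+1-2m$ is $0$ for odd $d$ and $1$ for even $d$. With Lemma~\ref{lem:reduction}, this proves Theorem~\ref{thm:odd}. \qed

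\section{The Middle Dimension}\label{sec:middle}

One might expect part (ii) of the Main Theorem to hold for all $m\ge p+1$. It does not.

\begin{theorem}[Middle Betti Number]\label{thm:middle}
For every $m\ge4$,
\[
 M_{m-1,2m-1}(N)\ge\tfrac{54}{49}\,(N/m)^m-O(N^{m-1}).
\]
\end{theorem}

The construction realizes the union of two Fano planes. Blow-ups of this hypergraph are extremal in a Tur\'an problem studied by Falgas-Ravry and Vaughan~\cite{FV}, who also credit the example to F\"uredi.

Call a tuple in a family of balls, or of caps smaller than hemispheres, \emph{isolated} if its intersection has non-empty interior and misses all other members of the family. This property can be checked in a limit. Suppose the members are given by inequalities $F\le0$ whose left-hand sides converge locally uniformly in suitable coordinates. Suppose also that the limit inequalities of the tuple are strictly feasible, and define a compact set on which all other limit functions are positive. Then the tuple is eventually isolated, because its intersection is connected and so stays near this compact set.

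\subsection{Seven Groups in Five Dimensions}

\begin{lemma}[Isolated Triples]\label{lem:fano}
For every $n$, there are $7n$ balls in $\R^5$, of arbitrary radii, with at least $14n^3$ isolated triples.
\end{lemma}
\begin{proof}
Index the coordinates of $\R^7$ by the residues modulo $7$. Let $\chi$ be the quadratic character, and let $u_i$ be the vector with $j$-th coordinate $\chi(j-i)$. Let $\sigma$ be one of the $14$ translates of $\{0,1,3\}$ and $\{0,-1,-3\}$. For $i\in\sigma$, the coordinates of $u_i$ on $\sigma$ add up to zero. The restrictions of these three vectors to the other four coordinates are pairwise orthogonal and have length $2$. By symmetry, it suffices to check this for $\{0,1,3\}$, where the restrictions are $(1,1,-1,-1)$, $(1,-1,1,-1)$, $(-1,1,1,-1)$.

On the $5$-sphere given by $\sum_jx_j=0$ and $\|x\|^2=12/7$, take the $7n$ caps
\[
 x_i+\ee\omega\langle x,u_i\rangle\ge\tfrac47+\ee^2\bigl(2\omega^2-\tfrac18\bigr),\qquad\omega=1,\dots,n.
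\]
Consider the point with coordinates $\frac47$ on $\sigma$ and $-\frac37$ elsewhere. For small $\ee$, the caps with $i\notin\sigma$ miss a fixed neighborhood of it. Near this point, write $\langle x,u_i\rangle=\ee t_i$ and $x_i=\frac47+\ee^2(v_i-t_i^2)/8$, for $i\in\sigma$. As $\ee\to0$, the equation of the sphere becomes $\sum_{i\in\sigma}v_i=0$, while the caps are $v_i\ge(t_i-4\omega)^2-1$.

With one $\omega$ for each $i\in\sigma$, these conditions are strictly feasible and define a compact set. A second $\omega$ for some $i$ forces $v_i\ge3$, which is impossible since the other two $v$'s are at least $-1$. So each $\sigma$ gives $n^3$ isolated triples. The antipode of our point has all coordinates at most $\frac37$ and lies in no cap. Stereographic projection from it turns the caps into the required balls.
\end{proof}

\subsection{Equalizing the Radii}

Write the balls of Lemma~\ref{lem:fano} as $B(x)\le0$, where $B$ is $\|x\|^2$ plus an affine function. Let $J=m-3\ge1$, and let $e_0,\dots,e_J\in\R^J$ be the vertices of a regular simplex inscribed in the unit sphere. Let $S$ be a set of $n'$ widely spaced real numbers. On the space of $(x,s,w)\in\R^5\times\R^J\times\R^J=\R^{2m-1}$, define $J+1$ groups of functions:
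\begin{align*}
 F_B&=\|x\|^2+\|s\|^2+(J+1)\bigl(B(x)-\|x\|^2\bigr)-\langle w,e_0\rangle,\\
 F_{i,c}&=\|x\|^2+\|s\|^2+(J+1)\bigl((s_i-c)^2-s_i^2\bigr)-\langle w,e_i\rangle\qquad(1\le i\le J,\ c\in S).
\end{align*}
Each is $\|x\|^2+\|s\|^2-\langle w,e_i\rangle$ plus an affine function of $(x,s)$. It is therefore the limit, as $\tau\to0$, of $(\|X-a\|^2-1)/\tau^2$, where $X=(\tau x,\tau s,\tau^2w/2)$ and $a$ is a suitable center tending to $(0,0,e_i)$.

Choose at least one function from each group. Eliminating $w$, we see that the chosen functions can be made simultaneously non-positive at $(x,s)$ if and only if
\[
 \max_BB(x)+\sum_{i=1}^J\max_c\,(s_i-c)^2\le0,
\]
with the maxima taken over the chosen functions. The same holds with strict inequalities. Thus an isolated triple, together with one $c$ for each $i$, gives a strictly feasible system with a compact solution set. A fourth $B$ makes the system infeasible, and so does a second $c$ if the spacing of $S$ is large.

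We obtain $7n+Jn'$ unit balls with $14n^3(n')^J$ isolated $m$-tuples. These are maximal simplices of the \v{C}ech complex, so no non-zero cycle supported on them is a boundary. Hence the $(m-1)$-st Betti number is at least $14n^3(n')^J-\binom{N}{m-1}$. Take $n=\lfloor3N/(7m)\rfloor$ and $n'=\lfloor N/m\rfloor$, and note that $14\cdot(3/7)^3=54/49$. This proves Theorem~\ref{thm:middle}. \qed

\section{Discussion}\label{sec:disc}

Each of the two bounds in~\cite{EP} has the right constant in infinitely many cases: the upper bound for voids in even dimensions, and the lower bound for a fixed Betti number in high odd dimensions. We have not determined the constant for all $p$ and $d$.

The most interesting remaining case is that of voids in odd dimensions. In Section~\ref{sec:even}, each void is formed by $k$ pairs of walls and one lid. The lids are few, and can be fitted to each $k$-tuple of groups separately. In $\R^{2k-1}$, the $k$ pairs already determine a Voronoi vertex, so this freedom is lost. In $\R^3$, our results leave the maximum number of voids between $(\frac14-o(1))N^2$ and $\frac12N^2$.

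We also do not know the smallest possible threshold $m_0$ in part (ii). For $p\ge3$, it is at least $p+2$ by Theorem~\ref{thm:middle}, while our proof gives a value exponential in $p$. Is it bounded by a polynomial?

\end{document}
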